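\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\mathbb{I}}
\newcommand{\Pro}{\mathbf{P}}
\newcommand{\K}{\mathcal{K}}
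\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the multiplications of the algebraic $K$-theory spectrum $\mathrm{BGL}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all monoidal structures on Voevodsky's spectrum $\BGL$ in the
motivic stable homotopy category. No normalization is assumed, and the base
$S$ is any connected separated Noetherian scheme of finite Krull dimension.
All these structures are commutative. Over $\Spec(\ZZ)$ they are indexed, up
to sign, by the integers $d\equiv 1 \bmod 4$, and only $d=1$ comes from an
$E_\infty$-ring. Over a general base, all $E_\infty$-rings with underlying
spectrum $\BGL$ are equivalent if and only if
$\Ext(\QQ,\widetilde{KH}_0(S))=0$ and no odd prime is nilpotent on $S$. For
$E_n$-rings with $n$ finite this uniqueness fails over every base.
\end{abstract}

\section{Preliminaries}

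By a \emph{base scheme} we mean a nonempty connected separated Noetherian
scheme $S$ of finite Krull dimension. Let $(\SH(S),\wedge,\one)$ be its
motivic stable homotopy category. Voevodsky's spectrum $\BGL$, often written
$\mathrm{KGL}$, is stable under pull-back and represents homotopy $K$-theory
$KH$ \cite{V,C}. For regular schemes this is Quillen's $K$-theory. A
\emph{monoidal structure} on $\BGL$ consists of morphisms
$\BGL\wedge\BGL\to\BGL$ and $\one\to\BGL$ in $\SH(S)$ satisfying the
associativity and unit axioms. Commutativity is not required.

Panin, Pimenov and R\"ondigs \cite{PPR} proved that over $\Spec(\ZZ)$ exactly
one product $\mu$ on $\BGL$ restricts on every level of the spectrum to the
tensor product pairing of $\ZZ\times\Gr$, and that $\mu$ makes $\BGL$ a
commutative monoid. We call $\mu$ and its pull-backs \emph{standard}. This
uniqueness is a statement about phantom maps. Naumann, Spitzweck and
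{\O}stv{\ae}r showed that these vanish over every base \cite{NSO1,NSO2}; see
also \cite{Ri}. They went on to prove that $\mu$ has a unique
$E_\infty$-refinement \cite{NSO3}. More recently $\BGL$ was characterized as
the unique Bott periodic $E_\infty$-ring whose underlying sheaf of
$E_\infty$-rings is $KH$ \cite[Sect.~4.1]{BEM}. In each of these results the
multiplication is prescribed in advance, either on the levels of the spectrum
or up to homotopy. In the present paper only the spectrum is given.

Let $\psi$ be the involution of $\BGL$ induced by duality. Write
$KH_0(S)=\ZZ\oplus I$, where $I=\widetilde{KH}_0(S)$ is the kernel of the
rank. For a self-dual class $c\in KH_0(S)$ put
\begin{equation}\label{eq:muc}
\mu_c=\mu+c\cdot\mu\circ\bigl((1-\psi)\wedge(1-\psi)\bigr).
\end{equation}
We first treat the case $I=0$, which includes $\Spec(\ZZ)$ and all fields.
Theorem~\ref{thm:Z} says that \emph{the monoidal structures on $\BGL$ are
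then precisely the $\pm\mu_c$ with $c\in\ZZ$}. The integer $d=1+4c$, the
\emph{discriminant}, is a complete isomorphism invariant. In particular, up
to sign, the normalization of \cite{PPR} may be replaced by the requirement
that the Bott element be invertible.

Our main aim is the classification over an arbitrary base, where further
structures appear. By Theorem~\ref{thm:main}, \emph{every monoidal structure
on $\BGL$ is commutative, and the isomorphism classes are in natural
bijection with a set}
\[
\Delta\times (X/\pm).
\]
Here $\Delta$ consists of the self-dual classes $c$ modulo an explicit
relation. The set $X$ is a coset space of nilpotent groups with an
involution, and it is a point if and only if $\Ext(\QQ,I)=0$. For
$S=\Pro^1_\ZZ$ one gets $\ZZ\times\bigl((\widehat\ZZ/\ZZ)/\pm\bigr)$.

From this we deduce in Theorem~\ref{thm:Einfty} that \emph{all
$E_\infty$-rings with underlying spectrum $\BGL$ are equivalent if and only
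if $\Ext(\QQ,I)=0$ and no odd prime is nilpotent on $S$}. So over
$\Spec(\ZZ)$ the $E_\infty$-structure is unique with no normalization at all.
By Proposition~\ref{prop:En}, no finite amount of coherence suffices for
this.

Several ideas below come from earlier work. Nonstandard products on complex
cobordism were studied in \cite{BBNY}, and formula~\eqref{eq:muc} has the
same shape as the products $ab+\omega\,\partial a\,\partial b$ on
$c_1$-spherical bordism \cite{CP}. The fact that the cotangent complex of
$\KU_0\KU$ is rational is central to \cite{BR} and \cite{NSO3}, and we use a
variant of it. The gluing in Section~\ref{sec:classification} is an algebraic
form of Sullivan's arithmetic square. The use of the operation $\theta$ to
exclude ramified $E_\infty$-rings goes back to Hopkins.

\subsection{Recollections on cooperations}

Let $A$ be the ring of those $f\in\QQ[w^{\pm1}]$ for which
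$f(\ZZ_p^\times)\subset\ZZ_p$ for every prime $p$. It is the Hopf algebra
$\KU_0\KU$, with $w$ grouplike and counit $\eps(f)=f(1)$ \cite{AHS}. It is a
free abelian group \cite{AC}. By Mahler's theorem, $A/p^k$ is the ring of
locally constant functions $\ZZ_p^\times\to\ZZ/p^k$.

Maps of $A$-comodules will be called \emph{equivariant}, and tensor products
of comodules carry the diagonal coaction. Evaluating the coaction at $w=-1$
defines a natural involution $\sigma$ of every comodule. On a $\QQ$-vector
space, a comodule structure is the same as a grading.

Over $\Spec(\ZZ)$ the spectrum $\BGL$ is cellular, the Hopf algebra
$\pi_{0,0}(\BGL\wedge\BGL)$ is $A$, and
$\BGL_{**}\BGL=\BGL_{**}\otimes A$ \cite[Sect.~9]{NSO1}. Here $w$ is the
ratio of the two images of the Bott element $\beta\in\pi_{2,1}\BGL$. Since
$A$ is free, we obtain for either of the two module structures on the target
an isomorphism of $\BGL$-modules
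\begin{equation}\label{eq:free}
A\otimes\BGL\xrightarrow{\ \cong\ }\BGL\wedge\BGL .
\end{equation}
Its source is a wedge of copies of $\BGL$, and it pulls back to every base
scheme. In the usual way
\[
h(Y)=\pi_{0,0}(\BGL\wedge Y)
\]
then becomes a lax symmetric monoidal functor from $\SH(S)$ to
$A$-comodules. One has $h(\one)=KH_0(S)$ and $h(\BGL)=KH_0(S)\otimes A$.

\begin{definition}
An \emph{admissible ring} is a commutative ring $R=\ZZ\oplus I$ in the
category of $A$-comodules such that $I$ is a subcomodule and a nilpotent
ideal, and such that the coaction lands in $A'\otimes R$ for some finitely
generated subgroup $A'\subset A$. The projection $R\to\ZZ$ is called the
\emph{rank}. An ideal which is a subcomodule is called \emph{invariant}.
\end{definition}

The ring $KH_0(S)$ is admissible by Lemmas~\ref{lem:nil}
and~\ref{lem:bounded} of the Appendix. For an admissible ring $R$ put
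$\Gamma=\Gamma_R=R\otimes A$. If $M$ and $N$ are $R$-modules in comodules,
composition with $\eps$ is a bijection
\begin{equation}\label{eq:cofree}
\{\text{equivariant $R$-linear maps } M\to N\otimes A\}
\xrightarrow{\ \cong\ }\Hom_R(M,N).
\end{equation}
Indeed, view $N\otimes A$ as the $N$-valued functions on the group scheme
$\Spec(A)$. The inverse then takes $f$ to
$x\mapsto\bigl(g\mapsto g^{-1}f(gx)\bigr)$. In particular every $r\in R$
lifts to a unique invariant element $\eta(r)\in\Gamma$, and $\eta$ is a ring
homomorphism.

\begin{definition}
A \emph{product} over $R$ is an associative equivariant $R$-linear map
$m\colon\Gamma\otimes_R\Gamma\to\Gamma$ which has an invariant unit congruent
to $1$ modulo $I$. An \emph{isomorphism} of products is an equivariant
$R$-algebra isomorphism. An equivariant $R$-linear endomorphism of $\Gamma$
is \emph{strict} if it is the identity modulo $I$.
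\end{definition}

Strict endomorphisms are invertible. By~\eqref{eq:cofree}, a product is
encoded by an element of $\Hom(A\otimes A,R)$, its unit by an element of $R$,
and an endomorphism by an element of $\Hom(A,R)$. Base change along a
morphism $R\to R'$ is given by composition. Since $A$ is free, strict
automorphisms lift along surjections of admissible rings.

\begin{lemma}\label{lem:dictionary}
Let $R=KH_0(S)$. For $n\geq0$ the functor $h$ identifies the morphisms
$\BGL^{\wedge n}\to\BGL$ with the equivariant $R$-linear maps
$\Gamma^{\otimes_R n}\to\Gamma$. The unit of any monoidal structure on $\BGL$
has rank $\pm1$. Those whose unit has rank $1$, together with their
isomorphisms, correspond to the products over $R$ and their isomorphisms.
\end{lemma}

\begin{proof}
Let $Y=\BGL^{\wedge n}$. By~\eqref{eq:free} the module $\BGL\wedge Y$ is a
wedge of copies of $\BGL$. Hence $h(Y)=\Gamma^{\otimes_R n}$, and
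$f\mapsto\eps\circ h(f)$ is a bijection from $[Y,\BGL]$ to $\Hom_R(h(Y),R)$.
Now~\eqref{eq:cofree} gives the first and third assertions. A unit of rank
$k$ reduces modulo $I$ to $k\in A$. The unit axiom forces $A=kA$, so
$k=\pm1$.
\end{proof}

The automorphism $-1$ of $\BGL$ changes the signs of product and unit. So it
is enough to study products in the above sense.

\subsection{A construction of products}

Let $\tau$ be the $R$-algebra involution of $\Gamma$ with $\tau(w)=-w$. It is
equivariant. The invariant element $\eta(r)$ is fixed by the involution
$\sigma\otimes\tau$ of $R\otimes A$, so $\tau\eta(r)=\eta(\sigma r)$. For
$R=KH_0(S)$ we have $h(\psi)=\tau$, because $\psi$ is multiplicative and
$\psi(\beta)=-\beta$. Thus $\sigma$ is the duality on $KH_0(S)$. Write
$R^\sigma$ and $I^\sigma$ for the fixed elements, and put $D=1-\tau$. For
$b,c\in R^\sigma$ set
\[
m_c(x,y)=xy+\eta(c)\,Dx\,Dy,\qquad \theta_b(x)=x+\eta(b)\,Dx .
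\]
Under Lemma~\ref{lem:dictionary}, $m_c$ corresponds to $\mu_c$.

\begin{lemma}\label{lem:twist}
The map $m_c$ is a commutative product with unit $1$, and $\tau$ is an
automorphism of it. The maps $\theta_b$ commute with $\tau$ and satisfy
$\theta_b\theta_{b'}=\theta_{b+b'+2bb'}$. If
\begin{equation}\label{eq:b}
c=c'+(b+b^2)(1+4c'),
\end{equation}
then $\theta_b$ is a ring homomorphism from $(\Gamma,m_c)$ to
$(\Gamma,m_{c'})$.
\end{lemma}

\begin{proof}
We suppress $\eta$. The operator $D$ is linear over the $\tau$-fixed
elements, and
\[
\tau D=-D,\qquad D^2=2D,\qquad D(xy)=xDy+yDx-Dx\,Dy.
\]
It follows that
\[
m_c(m_c(x,y),z)=xyz+c\,(x\,Dy\,Dz+y\,Dx\,Dz+z\,Dx\,Dy-Dx\,Dy\,Dz).
\]
This is symmetric in $x,y,z$, which gives associativity. Furthermore
\begin{align*}
\theta_b\,m_c(x,y)&=xy+b(xDy+yDx)+(c-b)\,Dx\,Dy,\\
m_{c'}(\theta_bx,\theta_by)&=xy+b(xDy+yDx)+\bigl(b^2+c'(1+2b)^2\bigr)Dx\,Dy,
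\end{align*}
and these agree under~\eqref{eq:b}. The other assertions are immediate.
\end{proof}

Equation~\eqref{eq:b} implies $1+4c=(1+2b)^2(1+4c')$. It is equivalent to
this identity when $R$ is torsion free.

\subsection{Monoidal structures over $\Spec(\ZZ)$}

\begin{theorem}\label{thm:Z}
The products over $\ZZ$ are the $m_c$ with $c\in\ZZ$. They are pairwise
non-isomorphic, and each has automorphism group $\{1,\tau\}$. After tensoring
with $\QQ$, each becomes a Laurent polynomial ring on $w$.

Consequently, if $KH_0(S)=\ZZ$, the monoidal structures on $\BGL$ are exactly
the pairs $(\mu_c,1)$ and $(-\mu_c,-1)$ with $c\in\ZZ$. The Bott element is
invertible for such a structure if and only if $c=0$.
\end{theorem}

\begin{proof}
Let $*$ be a product over $\ZZ$. By equivariance $w^a*w^b=f(a,b)w^{a+b}$,
where $f(a,b)=\eps(w^a*w^b)$ is an integer. The function $f$ determines $*$.
It satisfies $f(a,0)=f(0,a)=1$ and
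\begin{equation}\label{eq:cocycle}
f(a,b)f(a+b,k)=f(a,b+k)f(b,k).
\end{equation}
Since $w^b-1\in2A$, all values of $f$ are odd. Since $w^{p-1}-1\in pA$, we
have $f(a,p-1)\equiv1\bmod p$ for every prime $p$.

We show that $f$ is bounded. Put $s=f(1,-1)\neq0$. By~\eqref{eq:cocycle} also
$f(-1,1)=s$, so $w$ is invertible in the graded ring
$\bigl(\bigoplus_a\ZZ[1/s]w^a,*\bigr)$. This is therefore a Laurent
polynomial ring on $w$. Hence $f$ is symmetric, and its values are divisible
only by primes dividing $s$. For each of these finitely many primes $p$,
equation~\eqref{eq:cocycle} with $k=p-1$ shows that the $p$-adic valuation of
$f(a,b)$ is periodic in $b$ with period $p-1$. By symmetry the same holds in
$a$. Thus $|f|$ is bounded by some constant $C$.

Fix $a,b$ and put $g(j)=f(a,b+2j)$. The $k$-th finite difference of $g$ at
$j$ equals
\[
\eps\bigl(w^a*(w^{b+2j}(w^2-1)^k)\bigr).
\]
It is divisible by $8^k$, because $w^2-1\in8A$. Its absolute value is at most
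$2^kC$. So it vanishes identically for large $k$. Thus $g$ is a bounded
polynomial, hence constant, and $f(a,b)$ depends only on the parities of $a$
and $b$. It equals $d=f(1,1)$ if both are odd, and $1$ otherwise. Finally
\[
c:=\frac{d-1}{4}=\eps\Bigl(\frac{w-1}{2}*\frac{w-1}{2}\Bigr)
\]
is an integer, and $m_c$ has the same function $f$. Hence $*=m_c$.

An isomorphism $m_c\to m_{c'}$ multiplies each $w^a$ by a sign. Applied to
$m_c(w,w)$ it gives $1+4c=\pm(1+4c')$, whence $c=c'$. It is determined by the
image of $w$, so it is $1$ or $\tau$. The statements on $\BGL$ follow from
Lemma~\ref{lem:dictionary} and the formula $\mu_c(\beta,\beta^{-1})=1+4c$.
\end{proof}

A product over an admissible ring reduces modulo $I$ to some $m_c$ with
$c\in\ZZ$. We call $d=1+4c$ its \emph{discriminant}. This defines an
isomorphism invariant of monoidal structures on $\BGL$ over any base scheme,
and it is preserved by pull-back.

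\section{Monoidal structures over an arbitrary base}

\subsection{The classification}\label{sec:classification}

Let $R=\ZZ\oplus I$ be admissible. For $c,c'\in R^\sigma$ write $c\sim c'$ if
$c-c'\in(1+4c')I^\sigma$. In that case $1+4c$ and $1+4c'$ differ by a unit of
$R^\sigma$, so $\sim$ is an equivalence relation. Set
\[
\Delta(R)=R^\sigma/\!\sim .
\]

Call an abelian group $M$ \emph{complete} if $\Hom(\QQ,M)=\Ext(\QQ,M)=0$, and
\emph{reduced} if $\Hom(\QQ,M)=0$. The following facts are classical
\cite[Ch.~IX]{F}. The group $\widehat I=\Ext(\QQ/\ZZ,I)$ is complete, and
$I\to\widehat I$ is the universal map to a complete group. Its kernel is the
maximal divisible subgroup of $I$, and its cokernel is the $\QQ$-vector space
$\Ext(\QQ,I)$. In particular $I/q\cong\widehat I/q$ for all $q\geq1$. For
finitely generated $I$ one has $\widehat I=I\otimes\widehat\ZZ$.

If $M$ is complete, so is $\Hom(N,M)$ for every $N$. Hence multilinear maps
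from $I$ to complete groups extend uniquely to $\widehat I$, and $\widehat I$
is a nilpotent commutative ring. The coaction of $I$ lands in $A'\otimes I$,
where we may take for $A'$ the intersection of $A$ with the $\QQ$-span of
finitely many powers of $w$. This is a finitely generated subcoalgebra and a
direct summand of $A$. So the coaction extends to
$\widehat I\to A'\otimes\widehat I$. By uniqueness of extensions,
$\widehat R=\ZZ\oplus\widehat I$ is admissible. So are
\[
R_0=\ZZ\oplus(I\otimes\QQ)\qquad\text{and}\qquad
\widehat R_0=\ZZ\oplus(\widehat I\otimes\QQ).
\]

Let $J$ be $I\otimes\QQ$ or $\widehat I\otimes\QQ$. The coaction makes $J$ a
graded ring. For $R=KH_0(S)$ the grading of $I\otimes\QQ$ is the
decomposition into eigenspaces of the Adams operations. Let $U(J)$ be the
group of those graded $(\QQ\oplus J)$-algebra automorphisms of
\[
(\QQ\oplus J)[x^{\pm1}],\qquad \deg x=1,
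\]
which are the identity modulo $J$. As a set it is $J$: an element with
homogeneous components $j_n$ acts by $x\mapsto x+\sum j_nx^{1-n}$. The group
$U(J)$ is nilpotent and torsion free. Set
\[
X(R)=U(I\otimes\QQ)\backslash U(\widehat I\otimes\QQ).
\]
Conjugation with $x\mapsto-x$ is an involution of $X(R)$, whose orbit set we
denote by $X(R)/\pm$. This orbit set is a point if and only if
$I\otimes\QQ\to\widehat I\otimes\QQ$ is onto, that is, if and only if
$\Ext(\QQ,I)=0$. If $I^2=0$, then $X(R)=\Ext(\QQ,I)$ with the involution
induced by $\sigma$.

\begin{theorem}\label{thm:main}
Let $S$ be a base scheme and $R=KH_0(S)$. Every monoidal structure on $\BGL$
in $\SH(S)$ is commutative. There is a bijection, natural in $S$, between the
set of isomorphism classes of monoidal structures on $\BGL$ and the set
\[
\Delta(R)\times\bigl(X(R)/\pm\bigr).
\]
It takes $\mu_c$ to the pair formed by the class of $c$ and the trivial
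coset. In particular, every monoidal structure is isomorphic to some $\mu_c$
if and only if $\Ext(\QQ,I)=0$.
\end{theorem}

The proof rests on the next two statements. They are established in
Sections~\ref{sec:prelim} and~\ref{sec:vanishing}, respectively.

\begin{proposition}\label{prop:Delta}
Let $R=\ZZ\oplus I$ be admissible.
\begin{enumerate}
\item The products $m_c$ and $m_{c'}$ are strictly isomorphic if and only if
$c\sim c'$. In that case~\eqref{eq:b} holds for some $b\in I^\sigma$.
\item Let $R\to R'=\ZZ\oplus I'$ be a morphism of admissible rings. If it is
onto, so is $\Delta(R)\to\Delta(R')$. If $I/q\to I'/q$ is bijective for all
odd $q$, so is $\Delta(R)\to\Delta(R')$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:rigid}
Let $R=\ZZ\oplus I$ be admissible.
\begin{enumerate}
\item Every product over $R$ is commutative.
\item If two products become strictly isomorphic modulo a divisible invariant
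ideal $L\subset I$, then they are strictly isomorphic.
\item If $I$ is complete, then every product is strictly isomorphic to some
$m_c$, and all its strict automorphisms have finite order.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Commutativity follows from Proposition~\ref{prop:rigid}(1). For any
admissible $R$ let $P(R)$ be the set of strict isomorphism classes of
products. We construct a natural map
\[
\Phi\colon P(R)\to\Delta(R)\times X(R).
\]
Let $m$ be a product, reducing modulo $I$ to $m_{c_0}$ with $c_0\in\ZZ$. By
Theorem~\ref{thm:Z}, the rationalization of $(A,m_{c_0})$ is $\QQ[x^{\pm1}]$
with $x=w$. So the groups of strict automorphisms of $m_{c_0}$ over $R_0$ and
over $\widehat R_0$ are $U=U(I\otimes\QQ)$ and
$\widehat U=U(\widehat I\otimes\QQ)$, respectively.

We have $\Delta(R)=\Delta(\widehat R)$ by Proposition~\ref{prop:Delta}(2).
The two propositions therefore provide an element $c\in R^\sigma$, unique up
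to $\sim$, and strict isomorphisms
\[
\alpha\colon m_c\to m\ \text{ over }\widehat R,\qquad
\gamma\colon m\to m_{c_0}\ \text{ over }R_0 .
\]
There is a unique $b\in(I\otimes\QQ)^\sigma$ with $1+4c_0=(1+2b)^2(1+4c)$. It
gives a strict isomorphism $\theta=\theta_b\colon m_{c_0}\to m_c$ over $R_0$.
Over $\widehat R_0$ we may form $u=\gamma\alpha\theta\in\widehat U$, and we
put $\Phi(m)=([c],Uu)$.

A different choice of $\gamma$ multiplies $u$ on the left by an element of
$U$. Two choices of $\alpha$ differ by an automorphism of finite order, which
becomes trivial over $\widehat R_0$ because $\widehat U$ is torsion free. If
$c$ is replaced by $c'\sim c$, we may replace $\alpha$ by
$\alpha\theta_{b'}$, with $\theta_{b'}\colon m_{c'}\to m_c$ as in
Proposition~\ref{prop:Delta}(1). By the composition rule of
Lemma~\ref{lem:twist} and the uniqueness of $b$, this leaves $u$ unchanged.
Replacing $m$ by a strictly isomorphic product clearly has no effect either.
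So $\Phi$ is well defined and natural, and $\Phi(m_c)=([c],U)$.

Transporting $m$ along $\tau$ preserves $c$ and replaces $u$ by
$\tau u\tau$. By Theorem~\ref{thm:Z}, any isomorphism of products is either
strict or the composite of $\tau$ and a strict one. In view of
Lemma~\ref{lem:dictionary}, the theorem is reduced to the following.

\begin{claim}
The map $\Phi$ is bijective for every admissible ring $R$.
\end{claim}

Suppose first that $I$ is reduced. Then $I\subset\widehat I$ has uniquely
divisible cokernel, so
\begin{equation}\label{eq:square}
R=\widehat R\times_{\widehat R_0}R_0 .
\end{equation}
Let $\Phi(m)=\Phi(m')$. We may choose the same $c$ for both products and
arrange that $\gamma\alpha=\gamma'\alpha'$. Then $\alpha'\alpha^{-1}$ and
$\gamma'^{-1}\gamma$ agree over $\widehat R_0$. By~\eqref{eq:square} they
come from a strict automorphism of $\Gamma_R$. It carries $m$ to $m'$, as one
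may check over $\widehat R$. Hence $\Phi$ is injective.

For surjectivity we show that every strict automorphism $g$ of
$\Gamma_{\widehat R_0}$ factors as $\gamma\alpha$, with $\gamma$ strict over
$R_0$ and $\alpha$ strict over $\widehat R$. Put $J=\widehat I\otimes\QQ$.
For every $n\geq1$ we have $\widehat I=I+n\widehat I$, hence
$(\widehat I)^k=I^k+n(\widehat I)^k$. So $J^k$ is the sum of the images of
$(I\otimes\QQ)^k$ and $(\widehat I)^k$. Suppose that $g\equiv1$ modulo $J^k$.
Since $A$ is free, the map $\eps g-\eps\colon A\to J^k$ is the sum of a map
lifting to $(I\otimes\QQ)^k$ and a map lifting to $(\widehat I)^k$. These
lifts define strict automorphisms $\gamma_k$ and $\alpha_k$ such that
$\gamma_k^{-1}g\alpha_k^{-1}\equiv1$ modulo $J^{k+1}$. As $J$ is nilpotent,
finitely many such steps give the factorization.

Given $c\in R^\sigma$ of rank $c_0$ and $u\in\widehat U$, form $\theta$ as
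above and write $u\theta^{-1}=\gamma\alpha$. Transport $m_c$ along $\alpha$
and $m_{c_0}$ along $\gamma^{-1}$. The resulting products over $\widehat R$
and $R_0$ agree over $\widehat R_0$, and so do their units.
By~\eqref{eq:square} they come from a product $m$ over $R$, and
$\Phi(m)=([c],Uu)$.

Now let $I$ be arbitrary, with maximal divisible subgroup $L$. This is an
ideal. It is invariant, because $A\otimes L$ is the maximal divisible
subgroup of $A\otimes I$. The group $I/L$ is reduced. If $\Phi(m)=\Phi(m')$,
then $m$ and $m'$ are strictly isomorphic modulo $L$ by the case just
treated, hence strictly isomorphic by Proposition~\ref{prop:rigid}(2).

For surjectivity choose a surjection $F\to I$ from a free abelian group. The
coaction embeds $I$ in the cofree comodule $A\otimes I$. Its preimage $M$ in
the cofree comodule $A\otimes F$ is a comodule which is free as an abelian
group and maps onto $I$. We may replace $A$ here by the subcoalgebra $A'$, so
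that the coaction of $M$ lands in $A'\otimes M$. For large $n$ the ring
$R'=\mathrm{Sym}(M)/\mathrm{Sym}^{\geq n}(M)$ is then admissible, is free as
an abelian group, and maps onto $R$. The map $X(R')\to X(R)$ is onto since
$\Ext(\QQ/\ZZ,-)$ is right exact, and $\Delta(R')\to\Delta(R)$ is onto by
Proposition~\ref{prop:Delta}(2). As $\Phi$ is onto for $R'$, it is onto for
$R$.
\end{proof}

\begin{example}
For the ring of integers of a number field, $I$ is the class group, $I^2=0$
and $\sigma=-1$ on $I$. So $\Delta=\ZZ$, the set $X$ is a point, and the
isomorphism classes are the same as over $\ZZ$. For $S=\Pro^1_\ZZ$ we have
$I=\ZZ$, $I^2=0$ and $\sigma=-1$ on $I$. So the classes of each discriminant
form the uncountable set $(\widehat\ZZ/\ZZ)/\pm$. For $S=\Pro^2_\ZZ$ we have
$I^\sigma=I^2\cong\ZZ$, and $\Delta$ has $|d|$ elements of discriminant $d$.
\end{example}

\subsection{Preliminary computations}\label{sec:prelim}

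Let $R$ be admissible and $c\in R^\sigma$. Consider the quadratic $R$-algebra
$O_c=R[t]/(t^2-t-c)$, which has discriminant $1+4c$. Evaluation at $w=\pm1$
gives an $R$-linear map
\[
\rho\colon\Gamma\to O_c,\qquad \rho(x)=x(1)\,t+x(-1)\,(1-t).
\]

\begin{lemma}\label{lem:rho}
The map $\rho$ is a surjective ring homomorphism $(\Gamma,m_c)\to O_c$.
Modulo a prime power $p^k$, its kernel is generated by the characteristic
functions $e_V$ of the open and closed subsets $V\subset\ZZ_p^\times$ with
$V=-V$ and $1\notin V$. These are idempotent for every $m_c$.
\end{lemma}

\begin{proof}
Put $t'=1-t$. From $t^2=t+c$, $t'^2=t'+c$ and $tt'=-c$ we get
\[
\rho(x)\rho(y)=\rho(xy)+c\,\eps(Dx)\,\eps(Dy)=\rho(m_c(x,y)).
\]
Moreover $\rho(1)=1$ and $\rho((1+w)/2)=t$. Identify $\Gamma/p^k$ with the
locally constant functions $\ZZ_p^\times\to R/p^k$. The kernel consists of
the functions vanishing at $\pm1$, and each such $x$ equals $e_Vx$ for some
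$V$. Since $De_V=0$, we have $m_c(e_V,y)=e_Vy$ for all $y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Delta}]
Equivalent elements have the same rank, and so do $c$ and $c'$ if $m_c$ and
$m_{c'}$ are strictly isomorphic. We may thus fix the rank $c_0$. Put
$d=1+4c_0$ and $q=|d|^n$, where $I^n=0$, and in (2) also $I'^n=0$. If
$c\in R^\sigma$ has rank $c_0$, then $(1+4c-d)^n=0$. So $1+4c$ divides the
odd integer $q$ in $R^\sigma$.

It follows that the class of $c$ contains $c+qI^\sigma$. As $q$ is odd,
$I^\sigma/q=(I/q)^\sigma$. So the classes of rank $c_0$ form the quotient of
$c_0+(I/q)^\sigma$ by the relation $c-c'\in(1+4c')(I/q)^\sigma$. Taking
$\sigma$-invariants is exact on $\ZZ/q$-modules, and (2) follows.

We turn to (1). The map $b\mapsto b+b^2$ is a bijection of the nilpotent ring
$I^\sigma$. So if $c\sim c'$, then~\eqref{eq:b} has a solution
$b\in I^\sigma$, and $\theta_b$ is a strict isomorphism.

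Conversely, let $g\colon m_c\to m_{c'}$ be a strict isomorphism. Modulo $p^k$
the idempotents $g(e_V)$ and $e_V$ of the commutative ring
$(\Gamma/p^k,m_{c'})$ differ by a nilpotent element, so they are equal. By
Lemma~\ref{lem:rho}, $g$ induces an isomorphism of $R$-algebras
$O_c/p^k\cong O_{c'}/p^k$. Hence the discriminants $\delta=1+4c$ and
$\delta'=1+4c'$ generate the same ideal modulo every prime power, and so
modulo $q$. Both divide $q$, so $\delta R=\delta'R$. Both have rank
$d\neq0$, so $\delta=(1+j)\delta'$ with $j\in I$. Adding the equation
$4(c-c')=j\delta'$ to its conjugate gives $8(c-c')\in\delta'I^\sigma$. Also
$q(c-c')\in\delta'I^\sigma$, and $q$ is odd. Thus $c\sim c'$.
\end{proof}

Now let $c_0\in\ZZ$ and $d=1+4c_0$. Write $B=(A,m_{c_0})$ and
$O=\ZZ[t]/(t^2-t-c_0)$, and regard $O$-modules as $B$-modules through $\rho$.
For a commutative ring $C$ and a $C$-module $M$ put
$T^1(C,M)=\Ext^1_C(\LL_{C/\ZZ},M)$, where $\LL$ is the cotangent complex
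\cite{I}. This group classifies commutative square-zero extensions. If $C$ is
a free abelian group, it is the group of symmetric Hochschild $2$-cocycles
modulo coboundaries.

\begin{lemma}\label{lem:cotangent}
Let $M$ be an $O$-module.
\begin{enumerate}
\item Every alternating biderivation $B\times B\to M$ is zero.
\item The group $\Der(B,M)$ is uniquely $2$-divisible. It is killed by $d$ if
$M$ is reduced.
\item If $\Ext(\QQ,M)=0$, then $T^1(O,M)=M/(2t-1)M$ maps onto $T^1(B,M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rho}, $B/p\to O/p$ is a localization for every prime $p$.
As $B$ and $O$ are torsion free,
$\LL_{O/B}\otimes^{\mathrm L}\ZZ/p=0$. So $\LL_{O/B}$ is rational.
Rationally, $\rho$ is the quotient map
$\QQ[x^{\pm1}]\to\QQ[x^{\pm1}]/(x^2-d)$. Hence
$\LL_{O/B}\simeq(O\otimes\QQ)[1]$. The transitivity triangle gives exact
sequences
\begin{gather*}
O\otimes\QQ\to\Omega_B\otimes_BO\to O/(2t-1)\to0,\\
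0\to\Der(O,M)\to\Der(B,M)\to\Hom(\QQ,M)\to T^1(O,M),\\
T^1(O,M)\to T^1(B,M)\to\Ext(\QQ,M).
\end{gather*}
The groups $\Der(O,M)$ and $T^1(O,M)$ are the kernel and cokernel of $2t-1$
on $M$. They are killed by the odd integer $d=(2t-1)^2$. In particular the
map $\Hom(\QQ,M)\to T^1(O,M)$ is zero. This proves (2) and (3).

Let $W$ be the image of $O\otimes\QQ$ in $\Omega_B\otimes_BO$. The latter
module is generated by $W$ and one element $\omega$ with
$d\cdot\omega\in W$. In its exterior square, $W\wedge W=0$ because $W$ is a
directed union of cyclic modules. Since $W$ is divisible, also
$\omega\wedge W=0$. So the exterior square vanishes, which proves (1).
\end{proof}

\subsection{Vanishing of certain deformations}\label{sec:vanishing}

Let $R$ be admissible and let $N\subset I$ be an invariant ideal with $IN=0$.
Let $m$ be a product over $R$ of discriminant $d$, with reduction $B$ modulo
$I$. Then $N\otimes A$ is a square-zero ideal of $(\Gamma,m)$, and as a
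bimodule it is the symmetric $B$-bimodule $N\otimes B$. Put $M=N\otimes O$.
Let $\sigma$ act on $O$ by $t\mapsto1-t$, and diagonally on $M$. The map
$\rho\colon N\otimes B\to M$ is $B$-linear and commutes with $\sigma$. For
every comodule $Y$ it induces a bijection
\begin{equation}\label{eq:shapiro}
\{\text{equivariant maps }Y\to N\otimes B\}\xrightarrow{\ \cong\ }
\Hom(Y,M)^\sigma .
\end{equation}
Indeed, $\sigma$ interchanges the two elements of the basis $t,1-t$ of $O$.
So taking the coefficient of $t$ in this basis identifies the right hand side
with $\Hom(Y,N)$, and the composite is the bijection~\eqref{eq:cofree}.

For $n\in N^\sigma$ put $z_n(x,y)=\eta(n)\,Dx\,Dy$. Thus $m_c+z_n=m_{c+n}$.

\begin{lemma}\label{lem:step}
In this situation the following statements hold.
\begin{enumerate}
\item If $m$ is commutative modulo $N$, then it is commutative.
\item If $N$ is reduced, then every strict automorphism of $m$ which is the
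identity modulo $N$ has order dividing $d$.
\item Let $m$ and $m'$ be commutative products which agree modulo $N$, and
suppose that $\Ext(\QQ,N)=0$. Then $m'$ is strictly isomorphic to $m+z_n$ for
some $n\in N^\sigma$. If $N$ is divisible, one may take $n=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
An $R$-multilinear map on $\Gamma$ with values in $N\otimes A$ factors
through $B$ in each variable. In (1) the commutator is thus an equivariant
alternating biderivation $B\times B\to N\otimes B$. It vanishes
by~\eqref{eq:shapiro} and Lemma~\ref{lem:cotangent}(1). In (2) the
automorphism is $1+g$ for an equivariant derivation
$g\colon B\to N\otimes B$, and $(1+g)^k=1+kg$. So the assertion follows
from~\eqref{eq:shapiro} and Lemma~\ref{lem:cotangent}(2).

In (3) the difference $z=m'-m$ is an equivariant symmetric Hochschild cocycle
$B\otimes B\to N\otimes B$. We have $T^1(O,M)=N/dN$, and the class of
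$n\in N$ is represented by the cocycle
\[
\zeta_n(a+bt,a'+b't)=bb'\,n\otimes1 .
\]
Note that $\sigma\zeta_n=\zeta_{\sigma n}$, and that $\rho^*\zeta_n=\rho z_n$
for $n\in N^\sigma$. By Lemma~\ref{lem:cotangent}(3) the class of $\rho z$ in
$T^1(B,M)$ is that of some $\rho^*\zeta_n$. It is fixed by $\sigma$, so we
may replace $n$ by $\frac{d+1}{2}(n+\sigma n)\in N^\sigma$. If $N$ is
divisible, then $N/dN=0$ and we take $n=0$.

Thus $\rho(z-z_n)=\partial g$ for some additive map $g\colon B\to M$. Since
$\partial g$ is fixed by $\sigma$, the map $g-\sigma g$ is a derivation. By
Lemma~\ref{lem:cotangent}(2) it equals $2g'$ for a unique derivation $g'$,
and uniqueness gives $\sigma g'=-g'$. Replacing $g$ by $g-g'$, we may assume
that $\sigma g=g$. By~\eqref{eq:shapiro}, $g=\rho\tilde g$ for an equivariant
map $\tilde g\colon B\to N\otimes B$, and $z-z_n=\partial\tilde g$. Hence the
strict automorphism $1+\tilde g$ of $\Gamma$ carries $m'$ to $m+z_n$.
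\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Assertion (1) follows from Theorem~\ref{thm:Z} by applying
Lemma~\ref{lem:step}(1) to the ideals $I^k/I^{k+1}$ of the rings $R/I^{k+1}$.
For (2), recall that strict automorphisms of $\Gamma$ lift along surjections.
The assertion then follows by applying Lemma~\ref{lem:step}(3) to the
divisible ideals $I^kL/I^{k+1}L$ of the rings $R/I^{k+1}L$, for $k\geq0$.

We prove (3) by induction on the order of nilpotence of $I$, starting from
Theorem~\ref{thm:Z}. Let $N=\{x\in I: xI=0\}$. This ideal is invariant. To
see this, note that the coaction of $I$ has image generating $A\otimes I$ as
an $A$-module. So the coaction of any $x\in N$ annihilates $A\otimes I$, and
it lies in $A\otimes N$ because $A$ is free. The group $I/N$ embeds in
$\Hom(I,I)$, so it is reduced. The long exact sequence for $\Hom(\QQ,-)$ now
shows that $N$ and $I/N$ are complete. Moreover $I/N$ has smaller order of
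nilpotence than $I$.

Let $m$ be a product over $R$. By induction and
Proposition~\ref{prop:Delta}, it is strictly isomorphic modulo $N$ to $m_c$
for some $c\in R^\sigma$. Lifting the isomorphism, we may assume that
$m\equiv m_c$ modulo $N$. By Lemma~\ref{lem:step}(3), $m$ is strictly
isomorphic to some $m_{c+n}$. The assertion on automorphisms follows by
induction from Lemma~\ref{lem:step}(2).
\end{proof}

\section{Coherent multiplications}

In this section we also use the symmetric monoidal $\infty$-category
underlying $\SH(S)$.

\subsection{Uniqueness of the $E_\infty$-structure}

\begin{theorem}\label{thm:Einfty}
Let $S$ be a base scheme and $R=KH_0(S)=\ZZ\oplus I$. Let $\mathcal E(S)$ be
the set of equivalence classes of $E_\infty$-rings over $S$ whose underlying
spectrum is equivalent to $\BGL$.
\begin{enumerate}
\item If no odd prime is nilpotent on $S$, then
$\mathcal E(S)\cong X(R)/\pm$.
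\item If $S$ is the spectrum of a perfect field of odd characteristic $p$,
then the discriminant is a bijection from $\mathcal E(S)$ to the set of
integers $\pm p^j\equiv1\bmod4$, $j\geq0$.
\item The set $\mathcal E(S)$ has exactly one element if and only if
$\Ext(\QQ,I)=0$ and no odd prime is nilpotent on $S$. This is the case for
$\Spec(\ZZ)$, for rings of integers of number fields, and for fields of
characteristic $0$ or $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Propositions~\ref{prop:obstruction} and~\ref{prop:existence} below. In
case (1) they show that a monoidal structure has an $E_\infty$-refinement if
and only if $d=1$, and that the refinement is unique. Only one element of
$\Delta(R)$ has discriminant $1$, since $1+4c$ is a unit for
$c\in I^\sigma$. So Theorem~\ref{thm:main} gives (1).

The higher $K$-groups of a perfect field of characteristic $p$ are uniquely
$p$-divisible \cite{Hi}. So (2) follows from the same propositions and
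Theorem~\ref{thm:Z}.

If an odd prime $p$ is nilpotent on $S$, then $S_{\mathrm{red}}$ is an
$\mathbb F_p$-scheme and $\SH(S)\simeq\SH(S_{\mathrm{red}})$. Pulling back
the $E_\infty$-rings of (2) shows that $\mathcal E(S)$ is infinite. Together
with (1) this proves (3).
\end{proof}

We do not enumerate $\mathcal E(S)$ for a general base of odd characteristic.

The duality $\psi$ will be needed in a coherent form. The standard
$E_\infty$-ring $\BGL$ is the localization
$\Sigma^\infty_+B\mathbb G_m[\beta^{-1}]$ \cite{GS,SO,RSO}. Inversion in
$\mathbb G_m$ gives an action of the group $C_2$ on the $E_\infty$-ring
$\Sigma^\infty_+B\mathbb G_m$. It takes $\beta$ to a class whose image in
$\BGL$ is the unit $-\beta$. So it passes to an action of $C_2$ on $\BGL$ by
$E_\infty$-maps. The generator acts as $\psi$, by Theorem~\ref{thm:Z} applied
over $\Spec(\ZZ)$.

\subsection{A Frobenius obstruction}

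\begin{proposition}\label{prop:obstruction}
If a monoidal structure of discriminant $d$ has an $E_\infty$-refinement $E$,
then every prime dividing $d$ is nilpotent on $S$.
\end{proposition}

\begin{proof}
Suppose that $p$ divides $d$ and is not nilpotent on $S$. Then $p$ is odd.
After a pull-back we may assume that $S=\Spec(k)$, with $k$ algebraically
closed of characteristic different from $p$. By Theorem~\ref{thm:Z} we may
assume that the monoidal structure is $\mu_c$ with $d=1+4c$.

The spectrum $F$ of maps from $\one$ to $\BGL\wedge E$ is an $E_\infty$-ring
with $\pi_0F=(A,m_c)$. It has the $E_\infty$-automorphism $\psi\wedge1$,
which induces $\tau$ on $\pi_0$. As a spectrum $F\simeq A\otimes K(k)$
by~\eqref{eq:free}. By Suslin's theorem $K(k)^\wedge_p\simeq
\mathrm{ku}^\wedge_p$ \cite{Su}. Hence
$L_{K(1)}F\simeq(A\otimes\KU)^\wedge_p$, and $\pi_0L_{K(1)}F$ is the $p$-adic
completion of $(A,m_c)$. This is the group of continuous functions
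$\ZZ_p^\times\to\ZZ_p$ with the product $f*g=fg+c\,Df\,Dg$.

On $\pi_0$ of a $K(1)$-local $E_\infty$-ring there is a natural ring
endomorphism $\varphi$ which lifts the Frobenius modulo $p$ \cite{Ho}. By
naturality $\varphi$ commutes with $\tau$, so $\varphi(w)$ is an odd
function. The $p$-th power of $w$ for $*$ is $d^{(p-1)/2}w^p$, which is
divisible by $p$. So $\varphi(w)=pg$ with $g$ odd. Applying $\varphi$ to
$w*w=dw^2$ gives $p^2dg^2=d\varphi(w^2)$. Thus $p$ divides $\varphi(w^2)$.
This is impossible, since $\varphi(w^2)\equiv w^{2p}$ modulo $p$.
\end{proof}

\subsection{Vanishing of certain obstruction groups}

We use the motivic form \cite[Thm.~2.1]{NSO3} of Robinson's obstruction
theory \cite{Ro}. Let $E$ be a commutative monoid in $\SH(S)$ and
$\Lambda=E_{**}E$. Suppose that the Kronecker pairing identifies
$E^{**}(E^{\wedge n})$ with $\Hom_{E_{**}}(\Lambda^{\otimes n},E_{**})$ for
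all $n\geq1$. Suppose also that the $\Gamma$-cohomology groups
$H\Gamma^{s,*,*}(\Lambda|E_{**};E_{**})$ vanish for $s\geq2$. Then $E$ has an
$E_\infty$-refinement, which is unique up to homotopy.

These groups are computed from Robinson's connective complex $\K(-|-)$. For
flat algebras this complex commutes with derived base change, and
$\K(A|\ZZ)\simeq A\otimes\QQ$ \cite[Lemma~3.4, Thm.~3.3]{NSO3}.

\begin{proposition}\label{prop:existence}
Suppose that $d$ acts invertibly on $KH_i(S)$ for all $i\geq1$, which is
automatic if $d=1$. Then every monoidal structure of discriminant $d$ has an
$E_\infty$-refinement, unique up to homotopy.
\end{proposition}

\begin{proof}
We may assume that the unit has rank $1$. Let $E$ be the monoid obtained by
inverting $d$. It is commutative by Theorem~\ref{thm:main}.
By~\eqref{eq:free}, the map
\[
\Map(\BGL^{\wedge n},\BGL)\to\Map(E^{\wedge n},E)
\]
is given on $\pi_i$ by applying $\Hom(A^{\otimes n},-)$ to
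$KH_i(S)\to KH_i(S)[1/d]$. This is bijective for $i\geq1$. So the
endomorphism operad of $\BGL$ is the homotopy pull-back of that of $E$ along
the map of their operads of components. Hence the refinements of the given
monoid correspond to those of $E$. It remains to check Robinson's hypotheses
for $E$.

The elements of $A\subset\pi_{0,0}(\BGL\wedge\BGL)$ and the multiplication of
$E$ define a map of right $E$-modules
\[
A\otimes E\to\BGL\wedge E=E\wedge E.
\]
We claim that it is an isomorphism. This can be checked over the residue
fields of $S$ \cite[Prop.~B.3]{BH}. There the product is $\mu_c$ with
$d=1+4c$. So the map is the composite of~\eqref{eq:free} with $1+cQ$, where
$Q=(1-\tau)\otimes(1-\psi)$. Since $Q^2=4Q$, the map $1+cQ$ has the inverse
$1-(c/d)Q$. This proves the claim, and the hypothesis on the Kronecker
pairing follows.

Put $R'=\pi_{0,0}E$ and $\Lambda_0=\pi_{0,0}(E\wedge E)$. By the claim,
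$\Lambda_0$ is a free $R'$-module and
$\Lambda=\Lambda_0\otimes_{R'}E_{**}$. The rank $R'\to\ZZ[1/d]$ has
nilpotent kernel, since $\eta(I)\subset I\Gamma$. The ring
$\Lambda_0\otimes_{R'}\ZZ[1/d]$ is the value of $\Lambda_0$ over a residue
field. Both $\psi\wedge1$ and $1\wedge\psi$ act on $A$ as $\tau$. So this
ring is $A[1/d]$ with the product
\[
xy+2c\,Dx\,Dy+c^2D^2x\,D^2y=m_{2c+4c^2}(x,y).
\]
By Lemma~\ref{lem:twist}, $\theta_{2c}$ identifies it with the ordinary ring
$A[1/d]$.

Let $\K=\K(\Lambda_0|R')$. We have shown that
$\K\otimes^{\mathrm L}_{R'}\ZZ[1/d]\simeq A\otimes\QQ$. Derived reduction
modulo a nilpotent ideal detects acyclic complexes. Hence $\K/p$ is acyclic
for every prime $p$, so $\K$ is rational. Lift $1\in A\otimes\QQ$ to
$H_0\K$. The resulting map $\Lambda_0\otimes\QQ\to\K$ is a quasi-isomorphism,
because its reduction is one. By base change,
\[
H\Gamma^{s,*,*}(\Lambda|E_{**};E_{**})
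=\Ext^s_{\Lambda_0}(\Lambda_0\otimes\QQ,E_{**})=\Ext^s_\ZZ(\QQ,E_{**}),
\]
and this vanishes for $s\geq2$.
\end{proof}

\subsection{Nonstandard $E_n$-structures}

\begin{proposition}\label{prop:En}
Let $1\leq n<\infty$ and let $q=p^k$, where $p$ is an odd prime and $k>n$.
Over any base scheme, the product $\mu_c$ with $1+4c=q^2$ has an
$E_n$-refinement. So there are infinitely many inequivalent $E_n$-rings with
underlying spectrum $\BGL$.
\end{proposition}

\begin{proof}
It suffices to work over $\Spec(\ZZ)$. By Burklund's theorem
\cite[Thm.~1.2]{Bu} the mod $q$ Moore spectrum is an $E_n$-ring. Hence
$F=\BGL/q$ is an $E_n$-ring with an action of $C_2$. Form the $E_n$-ring
\[
E=\BGL\times_FF^{hC_2}.
\]
Split $\BGL[1/2]=\BGL^+\vee\BGL^-$ into the eigenspaces of $\psi$. Since $q$
is odd, $F^{hC_2}=\BGL^+/q$. So $E$ is the fiber of the canonical map
$\BGL\to\BGL^-/q$.

Let $b=(q-1)/2$ and consider the endomorphism $\theta_b=1+b(1-\psi)$ of
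$\BGL$. It is invertible on $\BGL[1/p]$ by Lemma~\ref{lem:twist}, so its
cofiber does not change on inverting $2$. It acts as $1$ on $\BGL^+$ and as
$q$ on $\BGL^-$. Hence its cofiber is the same map $\BGL\to\BGL^-/q$. This
identifies $E$ with $\BGL$ in such a way that the ring map $E\to\BGL$ becomes
$\theta_b$. As $\theta_b$ is injective on $A$, Lemma~\ref{lem:twist} shows
that the product of $E$ is $m_{b+b^2}$. Its discriminant is $q^2$.
\end{proof}

\begin{remark}
The proofs of Theorem~\ref{thm:Z} and of
Propositions~\ref{prop:obstruction} and~\ref{prop:En} apply to the
topological spectrum $\KU$, with $h=\KU_0(-)$. So its ring structures are the
$\pm\mu_c$, and only $\pm\mu_0$ have $E_\infty$-refinements. The refinement
of $\mu_0$ is unique by \cite{BR}.
\end{remark}

\appendix

\section{Some finiteness results on $K$-theory}

We prove that $R=KH_0(S)$ is admissible for every base scheme $S$. Pull-back
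to a point of $S$ is an equivariant ring homomorphism $R\to\ZZ$, the rank at
that point.

\begin{lemma}\label{lem:nil}
The rank does not depend on the point, and its kernel $I$ is nilpotent.
\end{lemma}

\begin{proof}
Every proper specialization in $S$ is realized by a morphism from the
spectrum of a discrete valuation ring, and such a ring has $KH_0=\ZZ$. Since
$S$ is connected and Noetherian, the first assertion follows.

For the second, drop the assumption of connectedness. We show by induction on
$e=\dim S$ that $x_0\cdots x_e=0$ if all $x_i$ have rank zero at all points.
By continuity and nil-invariance of $KH$, the class $x_0$ vanishes on a dense
open subscheme $j\colon W\to S$. Let $i\colon Z\to S$ be the closed
complement. By induction $y=x_1\cdots x_e$ vanishes on $Z$. By the
localization theorem of \cite{MV}, the map $x_0\colon\one\to\BGL$ factors
through $i_*\one$, and $y$ factors through $j_!j^*\BGL$. The smash product of
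these two objects is zero, so $x_0y=0$.
\end{proof}

\begin{lemma}\label{lem:bounded}
The coaction of $R$ lands in $A'\otimes R$ for a finitely generated subgroup
$A'\subset A$.
\end{lemma}

\begin{proof}
Let $Y=\Sigma^\infty(\ZZ\times\Gr)$, with its canonical map to $\BGL$. We
first show that $\pi_{0,0}Y\to R$ is onto. For $E\in\SH(\ZZ)$, the presheaf
of spaces $F_E(T)=\Map(\one_T,E_T)$ on schemes of finite type over $\ZZ$ is a
cdh sheaf, and $F_{\BGL}=\Omega^\infty KH$ \cite{C}. On smooth $\ZZ$-schemes
the map $F_Y\to F_{\BGL}$ has a section, because
$\ZZ\times\Gr\to\Omega^\infty\BGL$ is a motivic equivalence over $\ZZ$
\cite[Thm.~4.3.13]{MV}. By a theorem of Bhatt and Lurie, the $K$-theory space
of rings is left Kan extended from smooth $\ZZ$-algebras
\cite[App.~A]{EHKSY}. Its cdh sheafification is $\Omega^\infty KH$
\cite[Thm.~6.3]{KST}. Hence a map from $F_{\BGL}$ to a cdh sheaf is the same
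as a map between the restrictions to smooth affine $\ZZ$-schemes. So the
section extends to all schemes of finite type. Surjectivity over $S$ follows
by continuity.

On the component $\{k\}\times\Gr$ the map to $\BGL$ is $\xi+k$, where $\xi$
is the universal class of rank zero. Thus $R$ is generated as a group by the
images of $\pi_{0,0}\Sigma^\infty\Gr_+$ under the two maps $\xi$ and $1$.

Let $e=\dim S$. By homotopy purity, the cofibers of the inclusions
$\Gr(r,n)\subset\Gr(r,n+1)$ and $\Gr(r,n)\subset\Gr(r+1,n+1)$ are Thom spaces
of bundles of rank $n+1-r$ and $r+1$, respectively. So
$\Sigma^\infty\bigl(\Gr/\Gr(e,2e)\bigr)$ is built by colimits and extensions
from spectra $\Sigma^{2i,i}\Sigma^\infty T_+$ with $T$ smooth over $S$ and
$i>e$. For these spectra $\pi_{j,0}$ vanishes for all $j\leq0$
\cite[Thm.~4.14]{V}, \cite[Sect.~3]{SS}. Hence every element of
$\pi_{0,0}\Sigma^\infty\Gr_+$ comes from the compact object
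$C=\Sigma^\infty\Gr(e,2e)_+$.

The coaction of $R$ is induced by the map
$\BGL\wedge\one\to\BGL\wedge\BGL\cong A\otimes\BGL$. By compactness, its
composites with the two maps $\xi,1\colon C\to\BGL$ factor through a finite
subwedge $A'\otimes\BGL$. This $A'$ has the required property.
\end{proof}

\end{document}
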